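\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bS}{\mathbf S}
\newcommand{\gd}{\text{\rm gd}}
\newcommand{\ed}{\text{\rm ed}}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\range}{\mathop{\rm range}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Gram dimension of a semidefinite program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fix the $n\times n$ constraint matrices of a semidefinite program with bounded
feasible regions. Its Gram dimension $\gd$ is the least $k$ such that every
feasible right-hand side admits a solution of rank at most $k$. It is at least
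$\nu$, the largest corank of a positive semidefinite combination of the
constraint matrices having the Strong Arnold Property. We prove that $\gd=\nu$
for almost all systems of two or more constraints when $n$ is not divisible by
4. For the other $n$, equality can fail only by one, and only for
$O(\log n)$ values of $\nu$. For every system we prove the sharp inequality
$n-\nu\le 2(n-\gd)$. For graphs, we show that these parameters are monotone
under an operation that refines edge contraction, and deduce that every
$d$-realizable graph has a node of degree at most $d$. Whether $\gd=\nu$ for
every graph remains open.
\end{abstract}

\section{Introduction}

A feasible semidefinite program usually has many solutions, and applications
often call for one of small rank. In distance geometry the rank is the dimension
in which points are placed. In combinatorial optimization a solution of rank one
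shows that a relaxation is exact. The constraint matrices typically describe the
structure of the problem, and the right-hand side carries the data. We are thus
led to ask: which rank can be guaranteed from the constraint matrices alone?

Laurent and Varvitsiotis \cite{LV12} studied this question for matrix
completion, where the constraints prescribe the diagonal and the entries on the
edges of a graph $G$. They called the answer the {\em Gram dimension} $\gd(G)$,
and proved that $\gd(G)\le 4$ exactly when $G$ has neither $K_5$ nor $K_{2,2,2}$
as a minor. We take up the question for arbitrary constraints and arbitrary
rank.

\medskip
We write $\SSS^n$ for the real symmetric $n\times n$ matrices, with the trace
inner product, and $\SSS^n_+$ for the cone of positive semidefinite (psd)
matrices. Consider the system
\begin{equation}\label{sdp}
\la A_j,X\ra=b_j\quad (j=1,\ldots,m),\qquad X\succeq 0 .
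\end{equation}
Its family of feasible regions depends only on the span $\cA$ of
$A_1,\ldots,A_m$. We call $\cA$ {\em admissible} if it contains a positive
definite matrix; equivalently, the feasible regions are bounded. A matrix
$\Om\in\cA$ has the {\em Strong Arnold Property} (SAP) if $Z=0$ is the only
$Z\in\cA^\perp$ with $\Om Z=0$.

\begin{definition}
Let $\cA\subseteq \SSS^n$ be admissible. The Gram dimension $\gd(\cA)$ is the
least $k$ such that (\ref{sdp}) has a solution of rank at most $k$ whenever it
has a solution. We let $\nu(\cA)$ be the largest corank of a psd matrix in $\cA$
with the SAP, and $\kappa(\cA)$ the largest corank of a nonzero psd matrix in
$\cA$.
\end{definition}

A psd matrix of corank $r$ with the SAP produces a right-hand side for which
(\ref{sdp}) has exactly one solution, of rank $r$. Hence
$\nu(\cA)\le\gd(\cA)$. For the space $\cA(G)$ of matrices supported on the
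diagonal and the edges of $G$, this is the inequality $\nu^=(G)\le \gd(G)$ of
\cite{LV14}. Here $\nu^=(G)=\nu(\cA(G))$ is van der Holst's variant \cite{vdH03}
of a parameter of Colin de Verdi\`ere \cite{CdV98}.

Our main result says that, for almost every program, this lower bound is the
truth: no right-hand side is worse than the worst one having a unique solution.
For $n=2^{4s+t}u$ with $u$ odd and $0\le t\le 3$, let
$\rho(n)=8s+2^t\le 2\log_2n+2$ be the Radon--Hurwitz number.

\medskip
\noindent{\bf Main Theorem.}
Let $m\ge 2$. The following holds for almost all
$(A_1,\ldots,A_m)\in(\SSS^n)^m$ whose span $\cA$ is admissible. If $n$ is not
divisible by 4, then
$$\gd(\cA)=\nu(\cA).$$
If $n$ is divisible by 4, the same equality holds, except possibly when
$2\le\min\{\nu(\cA),\,n-1-\nu(\cA)\}<\rho(n)$. In that case
$\gd(\cA)\le\nu(\cA)+1$.
\medskip

The upper bound comes from the next result, which assumes no genericity. Its
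proof turns a counterexample into a field of tangent planes on a sphere.

\begin{theorem}\label{theokappa}
Let $\cA\subseteq\SSS^n$ be admissible, $k=\kappa(\cA)$ and
$k'=\min\{k,n-1-k\}$. If $k'=1$ or $k'\ge\rho(n)$, then $\gd(\cA)\le k$. In
particular, $\gd(\cA)\le k$ whenever $1\le k\le n-2$ and $n$ is not divisible
by~4.
\end{theorem}

The classical rank guarantees count constraints. A feasible system has a
solution of rank $k$ with $\binom{k+1}{2}\le m$ (see \cite{Pat98,Bar01}). By a
topological argument, Barvinok \cite{Bar01} showed that $\gd(\cA)\le k$ as soon
as $m\le\binom{k+2}{2}$ and $1\le k\le n-2$. The case $k=1$ goes back to
Brickman \cite{Br61}. Barvinok's theorem follows from Theorem~\ref{theokappa}
(Corollary~\ref{corbar}), but the latter also applies to open sets of programs
with $1+k(n-k)$ constraints (Example~\ref{exblock}).

The closest earlier result that we know is due to Gutkin, Jonckheere and Karow
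\cite{GJK04}. They deduce convexity of the joint numerical range of Hermitian
matrices from the assumption that the largest eigenvalue has constant
multiplicity. The case $k=1$ of Theorem~\ref{theokappa} is a real counterpart of
their result. For $k\ge2$ we allow the multiplicity to vary. Vector fields on
spheres were applied to eigenvalue crossings in \cite{FRS84}, and another
topological approach to exactness of relaxations appears in \cite{CDRS}.

\medskip
The words `almost all' cannot be dropped from the Main Theorem. The following
inequality holds for every program.

\begin{theorem}\label{theotwo}
Every admissible $\cA\subseteq\SSS^n$ satisfies $n-\nu(\cA)\le 2(n-\gd(\cA))$.
For every even $n$ there is an admissible $\cA$ with $\nu(\cA)=0$ and
$\gd(\cA)=n/2$.
\end{theorem}

Finally we return to graphs. Let $\ed(G)$ be the least $d$ such that $G$ is
{\em $d$-realizable} in the sense of Belk and Connelly \cite{BC07}. This means
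that the edge lengths of any Euclidean placement of the nodes can be reproduced
in $\oR^d$. Let $\delta(G)$ be the minimum degree of $G$.

\begin{theorem}\label{theodelta}
Every graph $G$ satisfies $\gd(G)\ge\nu^=(G)\ge\delta(G)+1$ and
$\ed(G)\ge\delta(G)$.
\end{theorem}

These bounds are attained by all $k$-trees and by $K_{2,2,2}$. They should be
compared with Hall's recent proof of the Delta Conjecture \cite{Hall26}, which
gives $\nu^=(G)\ge\delta(G)$, with a matrix that is moreover nonzero on every
edge. Like Hall we use maximum cardinality search. The rest of our argument is
different, and rests on a new monotonicity property (Theorem~\ref{theoshift}).

\medskip
Section~\ref{basic} collects elementary facts about the three parameters.
Section~\ref{secgeneric} proves Theorem~\ref{theokappa} and the Main Theorem,
Section~\ref{secsdp} proves Theorem~\ref{theotwo}, and Section~\ref{secgraphs}
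treats graphs. Section~\ref{secopen} lists what is left open.

\medskip
{\bf Note.} The spaces $\cA(G)$ are not generic. We do not settle whether
$\gd(G)=\nu^=(G)$ for all graphs. Nor do we settle the question of \cite{LV12}
whether $\ed(\nabla G)\le\ed(G)+1$, where $\nabla G$ is $G$ with an apex node
added. Corollaries~\ref{cortree} and~\ref{cordense} are partial results on the
latter.

\section{Basic definitions and properties}\label{basic}

Let $\cA\subseteq\SSS^n$ be admissible, and fix a positive definite
$\Om_0\in\cA$. Put $L=\cA^\perp$, and let $\pi$ and $\pi_L$ be the orthogonal
projections onto $\cA$ and $L$. The feasible right-hand sides form the convex
cone $\cK=\pi(\SSS^n_+)$, whose interior and boundary we take in $\cA$. For
$a\in\cK$ set
$$S(a)=\{X\succeq0\mid \pi(X)=a\},\qquad \gd(\cA,a)=\min_{X\in S(a)}\rank X .$$
Thus $\gd(\cA)=\max_{a\in\cK}\gd(\cA,a)$. The facts in the next lemma are
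standard.

\begin{lemma}\label{lembasic}
\begin{itemize}
\item[(i)] Each $S(a)$ is compact, and the sets $\cK$ and
$\{a\in\cK\mid\gd(\cA,a)\le k\}$ are closed. If $S(a)$ is a single matrix for
all $a$ in some set, then this matrix depends continuously on $a$ in that set.
\item[(ii)] A point $a\in\cK$ is interior if and only if $S(a)$ contains a
positive definite matrix. If $a\in\partial\cK$, all matrices in $S(a)$ have rank
at most $\kappa(\cA)$.
\item[(iii)] If $X\in S(a)$ and $\range Z\subseteq\range X$ for some nonzero
$Z\in L$, then $S(a)$ contains a matrix of smaller rank than $X$. If all
matrices in $S(a)$ have the same rank, then $S(a)$ is a single matrix.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\la\Om_0,X\ra=\la\Om_0,\pi(X)\ra$, a sequence of psd matrices is bounded
whenever its image under $\pi$ is. All claims follow by taking convergent
subsequences.

(ii) A linear surjection maps the interior of a full-dimensional convex set onto
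the interior of its image. At $a\in\partial\cK$, a supporting hyperplane gives a
nonzero $\Om\in\cA$ with $\la\Om,a\ra=0$ and $\la\Om,X\ra\ge0$ for all
$X\succeq0$. Hence $\Om\succeq0$, and $\Om X=0$ for all $X\in S(a)$.

(iii) For small $|t|$ the matrix $X+tZ$ lies in $S(a)$ and has the same range as
$X$. For the largest $t$ with $X+tZ\in S(a)$, the range is smaller. If
$X_1\neq X_2$ lie in $S(a)$, apply this to $X=(X_1+X_2)/2$ and $Z=X_1-X_2$.
\qed\end{proof}

\begin{lemma}\label{lemsandwich}
We have $\nu(\cA)\le\gd(\cA)\le\kappa(\cA)+1$. If $L=0$ then
$\nu(\cA)=\gd(\cA)=n$, and otherwise $\gd(\cA)\le n-1$.
\end{lemma}

\begin{proof}
Let $\Om\in\cA$ be psd with the SAP, and take $X\succeq0$ with
$\range X=\ker\Om$. Any $X'\in S(\pi(X))$ has $\la\Om,X'\ra=0$, so
$\Om(X-X')=0$ and hence $X'=X$. This gives the first inequality.

For the second, let $a\in\cK$ and $z\ne0$. Since $\la\Om_0,zz^T\ra>0$, there is
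a largest $t\ge0$ with $b=a-t\,\pi(zz^T)\in\cK$, and $b\in\partial\cK$. For
$Y\in S(b)$, the matrix $Y+tzz^T\in S(a)$ has rank at most $\kappa(\cA)+1$.

If $L=0$, the zero matrix has the SAP. If $L\neq0$, use
Lemma~\ref{lembasic}(iii).
\qed\end{proof}

All three parameters are unchanged when $\cA$ is replaced by $g\cA g^T$ with $g$
invertible. We also need to know how they behave under limits.

\begin{lemma}\label{lemlimit}
Let $\cA$ be admissible and let $\cA_i\to\cA$ be subspaces of the same
dimension. For all large $i$, the space $\cA_i$ is admissible,
$\gd(\cA_i)\ge\gd(\cA)$, $\nu(\cA_i)\ge\nu(\cA)$ and
$\kappa(\cA_i)\le\kappa(\cA)$.
\end{lemma}

\begin{proof}
Let $L_i=\cA_i^\perp$, and let $\Om_i$ be the projection of $\Om_0$ onto
$\cA_i$. Then $\Om_i\to\Om_0$, so $\cA_i$ is eventually admissible. The claim
for $\kappa$ follows by taking a limit of psd matrices of trace one.

Suppose $\gd(\cA_i)\le k$ for infinitely many $i$, and let $X\succeq0$. For
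these $i$ choose $X_i\succeq0$ of rank at most $k$ with $X_i-X\in L_i$. As
$\la\Om_i,X_i\ra=\la\Om_i,X\ra$, the $X_i$ are bounded. A limit point lies in
$S(\pi(X))$ and has rank at most $k$. Thus $\gd(\cA)\le k$.

For $\nu$ we may assume $L\neq0$. Define
\begin{equation}\label{defQ}
Q:\oR^{n\times r}\to L,\qquad Q(U)=\pi_L(UU^T).
\end{equation}
For $Z\in L$ we have $\la Z,dQ_U(V)\ra=2\la ZU,V\ra$. Therefore
\begin{equation}\label{regular}
dQ_U\text{ is onto}\iff \text{no nonzero }Z\in L\text{ satisfies }ZU=0 .
\end{equation}
So $UU^T$ lies in $\cA$ and has the SAP exactly when $U$ is a regular zero of
$Q$. Take such a $U$ with $r=n-\nu(\cA)$ columns, and define $Q_i$ from $L_i$ as
in (\ref{defQ}). For large $i$, the map $\pi_L:L_i\to L$ is an isomorphism, and
$\pi_L\circ Q_i\to Q$ in $C^1$ near $U$. By the implicit function theorem, $Q_i$
has a regular zero near $U$. Hence $\nu(\cA_i)\ge n-r$.
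\qed\end{proof}

Call $\cA$ {\em nondegenerate} if each of its nonzero matrices has the SAP. The
following is a version of the generic nondegeneracy of semidefinite programs
\cite{AHO97}.

\begin{lemma}\label{lemgeneric}
For almost all $(A_1,\ldots,A_m)\in(\SSS^n)^m$ the span is nondegenerate.
\end{lemma}

\begin{proof}
The map $(A_1,\ldots,A_m,w)\mapsto\sum_jw_jA_j$ is a submersion on the set where
$w\neq0$. By the parametric transversality theorem, for almost all
$(A_1,\ldots,A_m)$ the map $w\mapsto\sum_j w_jA_j$ is transversal to the
manifold of symmetric matrices of rank $r$, for each $r=1,\ldots,n$. The normal
space of this manifold at $\Om$ is $\{Z\in\SSS^n\mid\Om Z=0\}$. So
transversality at $\Om$ is the SAP.
\qed\end{proof}

\section{Characterizing the Gram dimension of generic programs}
\label{secgeneric}

Let $\bS^{n-1}$ be the unit sphere in $\oR^n$. We use the following classical
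result.

\begin{theorem}[Steenrod {\cite[\S27]{St51}}, Adams \cite{Ad62}]
\label{theoadams}
If $\bS^{n-1}$ carries a continuous field of tangent $k$-planes and
$2k\le n-1$, then it carries $k$ everywhere linearly independent tangent vector
fields, and $k<\rho(n)$.
\end{theorem}

For fields of lines we need a separate observation.

\begin{lemma}\label{lemline}
Let $n\ge3$, and let $B$ be homeomorphic to a sphere of any dimension $\ge0$.
Let $f:\bS^{n-1}\to B$ be continuous with $f(-z)=f(z)$, and let $\ell$ assign to
each point of $B$ a line through $0$ in $\oR^n$, continuously. Then
$z\in\ell(f(z))$ for some $z$.
\end{lemma}

\begin{proof}
The map $f$ factors through $\oR\mathrm P^{n-1}$, whose fundamental group has
order two. The fundamental group of a component of $B$ has no torsion, so the
induced homomorphism is trivial. Hence $\ell$ pulls back to a trivial line
bundle on $\oR\mathrm P^{n-1}$. This gives a continuous
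$w:\bS^{n-1}\to\bS^{n-1}$ with $w(z)\in\ell(f(z))$ and $w(-z)=w(z)$. Being even,
$w$ has even degree. If $w(z)\neq -z$ for all $z$, then $w$ is homotopic to the
identity and has degree one. So $w(z)=-z$ for some $z$.
\qed\end{proof}

\begin{proof}[of Theorem \ref{theokappa}]
The hypothesis implies $1\le k\le n-2$, and in particular $n\ge3$. Suppose that
$\gd(\cA,a)\ge k+1$ for some $a\in\cK$. By Lemma~\ref{lembasic}(ii), $a$ is an
interior point of $\cK$.

\smallskip\noindent{\em Step 1: a field of $k$-planes.}
For $z\in\bS^{n-1}$, let $t(z)$ be the largest $t$ with
$a-t\,\pi(zz^T)\in\cK$, and put
$$b(z)=a-t(z)\,\pi(zz^T)\in\partial\cK .$$
The number $t(z)$ is finite and positive. It depends continuously on $z$,
because $1/t(z)$ is the value at $-\pi(zz^T)$ of the gauge of $\cK-a$, a convex
set with $0$ in its interior.

Let $Y\in S(b(z))$. By Lemma~\ref{lembasic}(ii), $\rank Y\le k$. On the other
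hand $Y+t(z)zz^T$ lies in $S(a)$, so it has rank at least $k+1$. It follows that
\begin{equation}\label{key}
\rank Y=k\qquad\text{and}\qquad z\notin\range Y .
\end{equation}
This holds for every $Y\in S(b(z))$. By Lemma~\ref{lembasic}(iii), $S(b(z))$
consists of a single matrix $Y(z)$. By Lemma~\ref{lembasic}(i), $Y(z)$ is
continuous in $z$. Clearly $Y(-z)=Y(z)$.

As the rank is constant, $\range Y(z)$ is a continuous family of $k$-dimensional
subspaces. By (\ref{key}), its orthogonal projection onto $z^\perp$ also has
dimension $k$. We obtain a continuous field of tangent $k$-planes on
$\bS^{n-1}$. Its orthogonal complement is a field of tangent $(n-1-k)$-planes.
Theorem~\ref{theoadams} now gives $k'<\rho(n)$. It remains to exclude $k=1$ and
$k=n-2$.

\smallskip\noindent{\em Step 2: the case $k=1$.}
Since $\cA$ contains a nonzero singular matrix, $\dim\cA\ge2$. The set
$B=\{b\in\partial\cK\mid\la\Om_0,b\ra=1\}$ is the relative boundary of a compact
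convex base of $\cK$, so it is a sphere. For $b\in B$, every matrix in $S(b)$ is
nonzero and has rank at most one. Hence $S(b)$ is a single matrix, whose range
$\ell(b)$ is a line depending continuously on $b$. By (\ref{key}), $b(z)\ne0$.
For $f(z)=b(z)/\la\Om_0,b(z)\ra$ we have
$z\notin\range Y(z)=\ell(f(z))$ for all $z$. This contradicts
Lemma~\ref{lemline}.

\smallskip\noindent{\em Step 3: the case $k=n-2$.}
Here $L\ne0$, because $\kappa(\SSS^n)=n-1$. As $S(a)$ contains a positive
definite matrix, it is a compact convex set of dimension $\dim L\ge1$. Its
relative boundary $B$ is a sphere and consists of its singular matrices. These
have rank at least $k+1=n-1$, so $\ell(X)=\ker X$ is a line depending
continuously on $X\in B$. The matrix $f(z)=Y(z)+t(z)zz^T$ has rank $n-1$, and so
lies in $B$. Since $z^Tf(z)z\ge t(z)>0$, we have $z\notin\ell(f(z))$ for all
$z$. This again contradicts Lemma~\ref{lemline}.

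\smallskip
For the last claim, note that $\rho(n)\le2$ when $n$ is not divisible by 4.
\qed\end{proof}

\begin{proof}[of the Main Theorem]
By Lemma~\ref{lemsandwich} we may assume $\cA\ne\SSS^n$, so that the zero matrix
does not have the SAP. By Lemma~\ref{lemgeneric} we may assume that $\cA$ is
nondegenerate and of dimension at least two. Then $\nu(\cA)=\kappa(\cA)$. Call
this number $k$. Lemma~\ref{lemsandwich} gives $k\le\gd(\cA)\le k+1$.

The pointed cone $\cA\cap\SSS^n_+$ has dimension at least two. It therefore has
a nonzero relative boundary point, and this matrix is singular. So $k\ge1$. If
$k=n-1$, then $\gd(\cA)\le k$ by Lemma~\ref{lemsandwich}. Otherwise
$k'=\min\{k,n-1-k\}\ge1$, and Theorem~\ref{theokappa} gives $\gd(\cA)\le k$
unless $2\le k'<\rho(n)$. This range is empty when $n$ is not divisible by 4.
\qed\end{proof}

We give three applications. The first shows how the counting bound fits in.

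\begin{corollary}[Barvinok \cite{Bar01}]\label{corbar}
If $\cA$ is admissible, $1\le k\le n-2$ and $\dim\cA\le\binom{k+2}{2}$, then
$\gd(\cA)\le k$.
\end{corollary}

\begin{proof}
Let $X\in S(a)$ have minimum rank $r$. By Lemma~\ref{lembasic}(iii),
$\binom{r+1}{2}\le\dim\cA$, so $r\le k+1$. Restricting the constraints to a
subspace of dimension $k+2$ containing $\range X$, we may assume $n=k+2$. By
Lemmas~\ref{lemlimit} and~\ref{lemgeneric}, we may assume that $\cA$ is
nondegenerate.

Let $\Om\in\cA$ be nonzero of corank $s$. By the SAP, restriction to $\ker\Om$
maps $\cA$ onto the quadratic forms on $\ker\Om$, and it maps $\Om$ to zero.
Thus $\binom{s+1}{2}<\dim\cA$, and so $\kappa(\cA)\le k$. Apply
Lemma~\ref{lemsandwich} if $\kappa(\cA)<k$, and Theorem~\ref{theokappa} with
$k'=1$ otherwise.
\qed\end{proof}

\begin{example}\label{exblock}
Let $n\ge3$ not be divisible by 4, and let $1\le k\le n/2$. Let $\cA$ consist of
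the matrices $\left(\begin{smallmatrix}tI&M\\M^T&tI\end{smallmatrix}\right)$
with $t\in\oR$ and $M\in\oR^{k\times(n-k)}$. If such a matrix is nonzero and
psd, then $t>0$ and its corank is at most $k$. By Lemmas~\ref{lemsandwich}
and~\ref{lemlimit} and Theorem~\ref{theokappa}, every space of dimension
$1+k(n-k)$ close enough to $\cA$ has Gram dimension at most $k$. Counting
constraints only gives about $\sqrt{2k(n-k)}$.
\end{example}

The last application is a statement about eigenvalues alone.

\begin{corollary}
Let $n$ not be divisible by 4, and write the space of traceless matrices in
$\SSS^n$ as an orthogonal sum of nonzero subspaces $L_1$ and $L_2$. Then there
are nonzero $Z_1\in L_1$ and $Z_2\in L_2$ whose largest eigenvalues have
multiplicities adding up to at least $n$.
\end{corollary}

\begin{proof}
Let $\cA=\oR I\oplus L_1$. Then $k=\kappa(\cA)\ge1$ is the greatest multiplicity
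of the largest eigenvalue of a nonzero matrix in $L_1$. If $k=n-1$, any nonzero
$Z_2\in L_2$ will do. Otherwise Theorem~\ref{theokappa} gives $Z_2\in L_2$ such
that $I-Z_2$ is psd of rank at most $k$.
\qed\end{proof}

\section{Using semidefinite programming duality}\label{secsdp}

For degenerate spaces, $\kappa$ can be much larger than $\nu$, and the argument
above says little about $\nu$. We now build a certificate from two dual
solutions instead.

\begin{proof}[of Theorem \ref{theotwo}]
By Lemma~\ref{lemsandwich} we may assume $L\ne0$, so that
$d=n-\gd(\cA)\ge1$. By Lemma~\ref{lembasic}(i), the set of $a$ with
$\gd(\cA,a)=n-d$ is relatively open in $\cK$. It therefore contains an interior
point $a$ of $\cK$.

We claim that the map $Q:\oR^{n\times d}\to L$ of (\ref{defQ}) is onto. Given
$C\in L$, minimize $\la C,X\ra$ over $S(a)$. This program is strictly feasible
and has an optimal solution $X$. By strong duality there is a psd matrix
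$\Om\in C+\cA$ with $\Om X=0$. As $\rank X\ge n-d$, we can write $\Om=UU^T$ with
$U\in\oR^{n\times d}$. Then $Q(U)=C$.

By Sard's theorem, $Q$ has a regular value $C$. Choose $U,U'$ with $Q(U)=C$ and
$Q(U')=-C$. The psd matrix $\Om=UU^T+U'U'^T$ lies in $\cA$ and has rank at most
$2d$. If $Z\in L$ and $\Om Z=0$, then $ZU=0$, and so $Z=0$ by (\ref{regular}).
Thus $\Om$ has the SAP, and $n-\nu(\cA)\le2d$.

For the example, let $n$ be even, let $J$ be an orthogonal matrix with $J^2=-I$,
and put $\cA=\{\Om\in\SSS^n\mid J\Om=\Om J\}$. Then $\pi(X)=(X+JXJ^T)/2$. Every
$X\in S(I)$ satisfies $X+JXJ^T=2I$, so $\gd(\cA)\ge n/2$. If $\Om\in\cA$ has a
kernel vector $v\ne0$, then $Z=vv^T-Jvv^TJ^T$ is a nonzero matrix in $L$ with
$\Om Z=0$. So $\nu(\cA)=0$, and the inequality just proved forces
$\gd(\cA)=n/2$.
\qed\end{proof}

\section{Links to graphs and Euclidean realizations}\label{secgraphs}

Let $G=([n],E)$ be a graph, and let $e_1,\ldots,e_n$ be the standard unit
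vectors. Write $u\odot v=uv^T+vu^T$. The space $\cA(G)$ is spanned by the
matrices $e_i\odot e_j$ with $i=j$ or $ij\in E$, and $\gd(G)=\gd(\cA(G))$.

The Euclidean parameter has a similar description. Put $f_{ij}=e_i-e_j$, and let
$\cL(G)$ be the span of the matrices $f_{ij}\odot f_{ij}$ with $ij\in E$. We
view them as symmetric operators on the hyperplane $\mathbf 1^\perp$. The Gram
matrices of configurations with barycenter $0$ are exactly the psd operators on
this hyperplane. So if $G$ is connected and $n\ge2$, then $\cL(G)$ is admissible
and $\ed(G)=\gd(\cL(G))$. In general $\ed(G)$ is the maximum over the components
of $G$. We recall from \cite{LV12} that
\begin{equation}\label{cone}
\gd(G)=\ed(\nabla G)\ge\ed(G)+1 .
\end{equation}

\begin{definition}
Let $xy$ be an edge of $G$. The {\em shift} $y\to x$ replaces the edge $yw$ by
$xw$, for every neighbor $w\ne x$ of $y$ that is not adjacent to $x$.
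\end{definition}

This is the transformation of Kelmans \cite{Ke81}, restricted to adjacent nodes.
Shifting and then deleting $y$ contracts the edge $xy$. Unlike a contraction,
the shift itself loses no edge. Viewing a shift as a limit of linear changes of
coordinates is a familiar idea in algebraic shifting (see, e.g., \cite{MH09}).

\begin{theorem}\label{theoshift}
If $G'$ is obtained from $G$ by a shift, then $\gd(G')\le\gd(G)$,
$\nu^=(G')\le\nu^=(G)$ and $\ed(G')\le\ed(G)$.
\end{theorem}

\begin{proof}
Call a neighbor $w\ne x$ of $y$ {\em common} if it is adjacent to $x$, and
{\em private} otherwise. For $\eps>0$, let $g$ be the invertible linear map with
$ge_y=(1-\eps)e_x+\eps e_y$ and $ge_i=e_i$ for $i\ne y$. By invariance under
congruence and Lemma~\ref{lemlimit}, it suffices to show that
$g\cA(G)g^T\to\cA(G')$ and $g\cL(G)g^T\to\cL(G')$ as $\eps\to0$.

The map $g$ preserves the plane spanned by $e_x$ and $e_y$. Hence the
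congruence by $g$ preserves the span of $e_x\odot e_x$, $e_x\odot e_y$ and
$e_y\odot e_y$. For a common neighbor $w$, it also preserves the span of
$e_x\odot e_w$ and $e_y\odot e_w$. So we get a basis of $g\cA(G)g^T$ from the
standard basis of $\cA(G)$ by changing only the elements $e_y\odot e_w$ with $w$
private. Each of these is replaced by $(ge_y)\odot e_w$, which tends to
$e_x\odot e_w$. The limit is the standard basis of $\cA(G')$.

For $\ed$ we may assume that $G$ is connected, and then so is $G'$. The map $g$
preserves $\mathbf 1^\perp$, and
$$gf_{yx}=\eps f_{yx},\qquad gf_{yw}=f_{xw}+\eps f_{yx}\quad(w\ne x,y).$$
For a common neighbor $w$, the three generators given by the triangle $xyw$ span
all symmetric operators with range in the plane spanned by $f_{yx}$ and
$f_{xw}$. This plane is preserved by $g$. So again only the generators
$f_{yw}\odot f_{yw}$ with $w$ private need to be changed, and their images tend
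to $f_{xw}\odot f_{xw}$.
\qed\end{proof}

The next lemma is purely combinatorial. Its proof runs a maximum cardinality
search \cite{TY84}, while keeping the relevant visited nodes in a clique.

\begin{lemma}\label{lemmcs}
Every graph $G$ can be transformed by shifts into a graph containing a clique of
size $\delta(G)+1$.
\end{lemma}

\begin{proof}
Put $\delta=\delta(G)$. We maintain a nonempty set $R$ of nodes and an ordered
clique $C=(c_1,\ldots,c_d)$ disjoint from $R$. In the current graph, every
$u\in R$ will satisfy:
\begin{itemize}
\item[(a)] the neighbors of $u$ in $C$ form an initial segment of $C$;
\item[(b)] $u$ has at least $\delta$ neighbors in $R\cup C$.
\end{itemize}
Initially $R=[n]$ and $C$ is empty.

Choose $v\in R$ with the longest initial segment, say of length $p$. The nodes
$c_j$ with $j>p$ have no neighbor in $R$, and we drop them from $C$. If
$R=\{v\}$, then $p\ge\delta$ by (b), and $\{c_1,\ldots,c_p,v\}$ is the required
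clique. Otherwise move $v$ from $R$ to $C$ as $c_{p+1}$. Then $C$ is still a
clique. Apply the shifts
$$c_{p+1}\to c_p,\quad c_p\to c_{p-1},\quad\ldots,\quad c_2\to c_1$$
in this order. They change no edge inside $C$ or inside $R$.

Consider $u\in R$, and let $q\le p$ be the length of its initial segment before
$v$ was moved. If $u$ is not adjacent to $v$, no edge at $u$ changes. If it is,
the edge $uc_{p+1}$ moves down one step at a time until it becomes $uc_{q+1}$,
and no other edge at $u$ changes. Hence (a) and (b) hold again, and $R$ has
become smaller.
\qed\end{proof}

\begin{proof}[of Theorem \ref{theodelta}]
By Theorem~\ref{theoshift} and Lemma~\ref{lemmcs}, it suffices to prove the
bounds for a graph containing a clique $C$ of size $\delta(G)+1$. The diagonal
matrix with zeros on $C$ and ones elsewhere has corank $|C|$. It has the SAP,
because any symmetric matrix that it annihilates is supported on $C\times C$.
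So $\nu^=\ge|C|$. Placing $C$ at the vertices of a simplex gives
$\ed\ge|C|-1$.
\qed\end{proof}

Since $\ed$ is monotone under taking subgraphs, every $d$-realizable graph is
$d$-degenerate, and hence $(d+1)$-colorable. Also, $K_{2,2,2}$ has minimum
degree 4, so shifts turn it into a graph containing $K_5$. The characterization
in \cite{LV12} can therefore be stated with one obstruction: $\gd(G)\le4$ if and
only if $K_5$ cannot be obtained from $G$ by shifts and deletions.

\medskip
We end with two partial results on the reverse of the inequality in
(\ref{cone}).

\begin{corollary}\label{cortree}
Let $G$ be connected with $n\ge2$, and let $T$ be the edge set of a
breadth-first search tree of $G$. Then $\ed(\nabla(G\setminus T))\le\ed(G)$.
\end{corollary}

\begin{proof}
Let $x$ be the root. Apply the shift $y\to x$ to all other nodes $y$, in the
order in which the search scans them. By induction, when $y$ is scanned, the
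neighbors of $x$ are the other nodes discovered so far, including $y$. So the
shift replaces the edges from $y$ to its children by edges to $x$. The final
graph is $\nabla H$, where $H$ is $G\setminus T$ with its isolated node $x$
removed. By (\ref{cone}) and Theorem~\ref{theoshift},
$$\ed(\nabla(G\setminus T))=\gd(G\setminus T)=\gd(H)=\ed(\nabla H)\le\ed(G).$$
\qed\end{proof}

Oba and Tanigawa \cite{OT22} proved that the realizable dimension of a
multigraph is at least its Colin de Verdi\`ere parameter $\nu$ minus one.
Applied to $G$ with all edges doubled, this says that $\nu^=(G)\le\ed(G)+1$.
Together with (\ref{cone}) and Theorem~\ref{theotwo}, it gives the following.

\begin{corollary}\label{cordense}
Every graph $G$ on $n$ nodes satisfies
$\ed(\nabla G)\le\frac12\bigl(n+1+\ed(G)\bigr)$.
\end{corollary}

\section{Some open questions}\label{secopen}

We know of no nondegenerate admissible space of dimension at least two with
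$\gd>\nu$. The exceptional range in the Main Theorem may be an artifact of the
proof: in that range the sphere does carry the plane field of Step 1, so a
further obstruction would be needed. The assumption $m\ge2$ is necessary, since
for $n\ge2$ the space $\oR I$ has $\gd=1$ and $\nu=0$.

The main open case is that of graphs. Equality $\gd(G)=\nu^=(G)$ would give
$\ed(\nabla G)=\ed(G)+1$, by (\ref{cone}) and the inequality of Oba and
Tanigawa. Our proof does not apply because, for the spaces $\cA(G)$, the sets
$S(b(z))$ in Step 1 need not be single matrices. The example in
Theorem~\ref{theotwo} shows that a proof must use some special feature of these
spaces.

\end{document}
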